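\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{dist}}
\newcommand{\Poly}{\mathscr{P}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\title[Generic distance functions from algebraic hypersurfaces]{A Short Proof of Genericity for Distance Functions from Algebraic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X,Y\subseteq\R^n$ be generic real algebraic hypersurfaces. A theorem of Guidolin, Lerario, Ren and Scolamiero states that the distance from $Y$, restricted to $X$, is a continuous selection near its critical points and that its critical points outside $Y$ are nondegenerate, and it bounds their number. We give a short proof based on one square system of equations. Sard's theorem makes its solutions nonsingular, and B\'ezout's theorem counts them. One explicit cubic, nonnegative on a sphere, excludes additional closest points and focal points at the same time. The proof needs only $\deg Y\geq 3$ and gives an explicit constant in the bound.
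\end{abstract}

\maketitle

\section{Introduction}

\subsection{Distance functions between hypersurfaces}
Given a smooth submanifold $X\subseteq\R^n$ and a nonempty closed set $Y\subseteq\R^n$, consider the function
\[
f\coloneqq \dd_Y|_X\colon X\to\R,\qquad \dd_Y(z)\coloneqq\min_{y\in Y}\|z-y\|.
\]
Its critical points include the bottlenecks of $Y$, when $X=\R^n$, and the solutions of the nearest point problem on $X$, when $Y$ is a point. Although $f$ is in general only Lipschitz, Guidolin, Lerario, Ren and Scolamiero \cite{GLRS} developed a Morse theory for it, building on the theory of continuous selections \cite{APS}. Their main theorem says that the hypotheses of this theory hold for generic algebraic hypersurfaces. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Nondegenerate critical points}
We use the definitions of \cite{GLRS}. The \emph{subdifferential} $\partial_xf\subseteq T_xX$ is the convex hull of all limits of gradients $\nabla f(z_j)$, where $z_j\to x$ and $f$ is differentiable at $z_j$ \cite{Clarke}. The point $x$ is \emph{critical} if $0\in\partial_xf$. The \emph{closest points} of $x$ are the $y\in Y$ with $\|x-y\|=\dd_Y(x)$. We write $C_{k,*}(f)$ for the set of critical points outside $Y$ having exactly $k+1$ closest points.

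The function $f$ is a \emph{continuous selection} near $x$ if there are finitely many $\mathcal C^2$ functions $f_i$ such that, at each point near $x$, it agrees with one of them. An index $i$ is \emph{effective} if $x$ lies in the closure of the interior of $\{f=f_i\}$.

\begin{definition}[Nondegeneracy]\label{D:nondeg}
Suppose that $f$ is a continuous selection near a critical point $x$, with effective indices $0,\dots,k$. Then $x$ is \emph{nondegenerate} if:
\begin{enumerate}[label=(\roman*)]
\item any $k$ of the vectors $\nabla f_0(x),\dots,\nabla f_k(x)$ are linearly independent;
\item for the weights with $\sum\lambda_i=1$ and $\sum\lambda_i\nabla f_i(x)=0$, the Hessian of $\sum\lambda_if_i$ at $x$ is nondegenerate on $V\coloneqq\{\xi\in T_xX\mid \langle\nabla f_i(x),\xi\rangle=0\text{ for all }i\}$.
\end{enumerate}
\end{definition}

\subsection{The genericity theorem}
Let $\Poly_d$ be the space of real polynomials of degree at most $d$ on $\R^n$, and let $Z(q)$ be the real zero set of $q$. \emph{Generic} means outside a proper algebraic subset. Statements about $f$ are understood to be void when $Y$ is empty.

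\begin{theorem}\label{T:main}
Let $d_1\geq1$ and $d_2\geq3$. For generic $(p,q)\in\Poly_{d_1}\times\Poly_{d_2}$, the following hold for $X=Z(p)$, $Y=Z(q)$ and $f=\dd_Y|_X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Near each of its critical points, $f$ is a continuous selection (Section~\ref{S:selection}).
\item Every critical point outside $Y$ belongs to $C_{k,*}(f)$ for some $k\leq\dim X$. Near such a point $f$ is the minimum of $k+1$ smooth functions, all effective, and the point is nondegenerate (Section~\ref{S:nondeg}).
\item For every $k\geq0$ (Section~\ref{S:count}),
\[
\#C_{k,*}(f)\leq\frac{2^k}{(k+1)!}\,d_1(d_1+1)^{n-1}d_2^{n(k+1)}\leq\frac{2^{n+k-1}}{(k+1)!}\,d_1^nd_2^{n(k+1)}.
\]
\end{enumerate}
Parts \textup{(a)} and \textup{(b)} also hold for any fixed smooth semialgebraic submanifold $X\subseteq\R^n$ and generic $q\in\Poly_{d_2}$.
\end{theorem}

This contains \cite[Theorem 1.4.3]{GLRS}, which assumes $d_1\geq3$ and $d_2\geq4$ for (a), $d_1,d_2\geq4$ for (b), and $d_1,d_2\geq3$ for (c), where the constant is left unspecified. In particular, (b) supplies the hypotheses under which \cite[Proposition 1.3.2]{GLRS} describes the passage through a critical value.

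\subsection{Related works}
The proof in \cite{GLRS} makes four transversality arguments, one each for closest points, finiteness, focal points and Hessians. It uses multijets of order two, curvature formulas for the Hessian of the distance, and a multi-degree bound on Betti numbers. We use none of its results. Some care is needed with its interpolation step \cite[Theorem 4.1.4 and Example 4.1.5]{GLRS}, which counts coefficients: restricting to a line shows that a quartic cannot have arbitrary $2$-jets at two points. Here only $1$-jets at affinely independent points are interpolated.

For $X=\R^n$, Di Rocco, Edwards, Eklund, G\"afvert and Hauenstein \cite{DEEGH} proved that generic non-quadratic complete intersections have finitely many bottlenecks, using the Alexander--Hirschowitz theorem. Like them, we record a critical point together with a simplex of closest points. For generic smooth embeddings, closest points were studied by Yomdin \cite{Yomdin}, and nondegeneracy by Song, Yim and Monod \cite{SYM} and by Arnal, Cohen-Steiner and Divol \cite{ACSD}. Condition (G2) below is a form of the non-osculation condition of \cite{ACSD}. A version of the theorem for complete intersections is announced in \cite{Ren}; we do not treat that case.

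Two ideas that we use come from other subjects. Applying Sard's theorem to a system of optimality conditions is standard in optimization \cite{SR,DIL}. Perturbing a nonnegative polynomial by one with prescribed nondegenerate zeros goes back to Hilbert; see Reznick \cite[Lemma 3.1]{Reznick} and Blekherman \cite{Blekherman}.

\subsection{Tools for genericity}
The simplification comes from not asking at the outset for all the closest points of a critical point $x$. We take a smallest set of them, $y_0,\dots,y_k$, that makes $x$ critical. Minimality gives positive weights and affine independence. The resulting configurations depend on $n(k+1)$ parameters, and each imposes $n(k+1)$ linear conditions on $q$. So a generic $q$ avoids any further condition of positive codimension.

Now $q$ does not change sign on the sphere through the $y_i$ with center $x$. It therefore lies, up to sign, in a cone of nonnegative polynomials, and generically it avoids the boundary of that cone. This forces $q$ to vanish on the sphere only at the $y_i$, and to grow quadratically there. The rest follows from the implicit function theorem and the nonsingularity of the system.

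Besides calculus, we use the following classical facts.
\begin{itemize}
\item[-] \emph{Sard's theorem} \cite[Chapter 3]{Hirsch}. The critical values of a smooth map have measure zero.
\item[-] \emph{Semialgebraic dimension} \cite[Chapters 2 and 9]{BCR}. Sets defined by first-order formulas over $\R$ are semialgebraic. Projections do not increase dimension. A semialgebraic family of sets of dimension at most $a$, over a base of dimension at most $c$, has dimension at most $a+c$. A semialgebraic subset of $\R^N$ with empty interior has dimension less than $N$ and lies in a proper algebraic subset.
\item[-] \emph{B\'ezout's inequality} \cite[Section 11.5]{BCR}. For $N$ polynomial equations in $N$ unknowns, the number of solutions with invertible Jacobian is at most the product of the degrees.
\end{itemize}

\section{Critical points of distance functions}

In what follows $X\subseteq\R^n$ is a smooth semialgebraic submanifold, and $\pi_x$ is the orthogonal projection onto $T_xX$. The normal bundle $NX=\{(x,w)\mid x\in X,\ \pi_xw=0\}$ is an $n$-dimensional submanifold of $\R^{2n}$.

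\subsection{Frames}

\begin{definition}[Frames]
A \emph{$k$-frame} is a tuple $b=(x,y_0,\dots,y_k,\lambda_0,\dots,\lambda_k)$, where the $y_i\in\R^n\setminus\{x\}$ are affinely independent and the $\lambda_i$ are positive, such that
\begin{gather}
\|x-y_i\|^2=\|x-y_0\|^2\quad(1\leq i\leq k),\qquad \textstyle\sum_i\lambda_i=1,\label{E:sphere}\\
(x,w)\in NX,\qquad\text{where } w\coloneqq\textstyle\sum_i\lambda_i(x-y_i).\label{E:normal}
\end{gather}
We write $S_b$ for the sphere through the $y_i$ with center $x$. A polynomial $q$ is \emph{tangent} to $b$ if
\begin{equation}\label{E:tangent}
q(y_i)=0,\qquad\nabla q(y_i)\in\R\,(x-y_i)\qquad(0\leq i\leq k).
\end{equation}
\end{definition}

\begin{lemma}\label{L:frame}
Let $Y=Z(q)$, where $0$ is a regular value of $q$, and let $x\notin Y$ be a critical point of $f$. Then $q$ is tangent to a frame with center $x$ in which the $y_i$ are closest points of $x$ and the vectors $\pi_x(x-y_i)$ are affinely independent. In particular $k\leq\dim X$.
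\end{lemma}

\begin{proof}
Suppose that $f$ is differentiable at $z\in X\setminus Y$, and let $y$ be a closest point of $z$. Then $f\leq\|\cdot-y\|$ with equality at $z$, so $f(z)\nabla f(z)=\pi_z(z-y)$. As $z\to x$, closest points of $z$ accumulate only at closest points of $x$. Hence $0\in\partial_xf$ implies that $0$ is a convex combination of vectors $\pi_x(x-y)$, with $y$ closest to $x$.

Choose such a combination $\sum_{i=0}^k\lambda_i\pi_x(x-y_i)=0$ with the fewest terms. As in Carath\'eodory's theorem, the $\lambda_i$ are positive and the $\pi_x(x-y_i)$ are affinely independent, since an affine dependence could be used to cancel a term. So the $y_i$ are affinely independent too. Finally, \eqref{E:tangent} is the Lagrange condition for closest points.
\end{proof}

\subsection{The equations of a frame}\label{S:system}
For $a,c\in\R^n$ put $[a,c]\coloneqq(a_1c_j-a_jc_1)_{j=2}^n$. If $a_1\neq0$, the linear map $c\mapsto[a,c]$ is onto $\R^{n-1}$ and has kernel $\R a$. Near a given frame, choose orthonormal coordinates in which each $x-y_i$ has nonzero first coordinate. Then \eqref{E:tangent} reads
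\[
q(y_i)=0,\qquad[x-y_i,\nabla q(y_i)]=0\qquad(0\leq i\leq k).
\]
Express \eqref{E:normal} by any $n$ local equations of $NX$ with independent differentials. In this way \eqref{E:sphere}--\eqref{E:tangent} become $(k+1)+n+n(k+1)$ equations, as many as $b$ has coordinates. We call them \emph{the square system}.

\begin{lemma}\label{L:base}
The equations \eqref{E:sphere} and \eqref{E:normal} have independent differentials at every frame. Hence the $k$-frames form a semialgebraic manifold $B_k$ of dimension $n(k+1)$, possibly empty.
\end{lemma}

\begin{proof}
Use $x$, $v_i\coloneqq\lambda_i(x-y_i)$ and $r_i\coloneqq\|x-y_i\|$ as coordinates. The inverse change is $\lambda_i=\|v_i\|/r_i$, $y_i=x-v_i/\lambda_i$. Condition \eqref{E:normal} becomes $(x,\sum v_i)\in NX$, which is $n$ independent equations not involving the $r_i$. Condition \eqref{E:sphere} becomes $r_i^2=r_0^2$ and $\sum\|v_i\|/r_i=1$. Its Jacobian in $(r_0,\dots,r_k)$ is invertible: a kernel vector has equal entries by the first $k$ equations, and then vanishes by the last.
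\end{proof}

\section{Genericity in the algebraic setting}

\subsection{Polynomials tangent to a frame}
Fix $d\geq3$. For a frame $b$, let $L_b\subseteq\Poly_d$ be the linear space of polynomials tangent to $b$.

\begin{lemma}\label{L:cubic}
For every $k$-frame $b$, the $n(k+1)$ linear equations \eqref{E:tangent} on $q\in\Poly_d$ are independent. Moreover, there is $h\in L_b$ such that
\[
h(y)\geq\frac1{k+1}\min_i\|y-y_i\|^2\qquad\text{for all }y\in S_b.
\]
\end{lemma}

\begin{proof}
Choose affine functions $\ell_0,\dots,\ell_k$ with $\ell_i(y_j)=\delta_{ij}$ and $\sum\ell_i=1$. If $a$ is affine, the cubic $\ell_i^2a$ has zero value and gradient at $y_j$ for $j\neq i$. At $y_i$ its value and gradient are $a(y_i)$ and $\nabla a+2a(y_i)\nabla\ell_i$, which can be chosen freely. So cubics take arbitrary values and gradients at the $y_i$, which proves the first claim.

For the second, put
\[
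h(y)\coloneqq2\sum_i\ell_i(y)^2\,\langle x-y_i,\,y-y_i\rangle.
\]
Then $h(y_i)=0$ and $\nabla h(y_i)=2(x-y_i)$, so $h\in L_b$. For $y\in S_b$ we have $2\langle x-y_i,y-y_i\rangle=\|y-y_i\|^2$, and $\sum\ell_i^2\geq1/(k+1)$ because $\sum\ell_i=1$.
\end{proof}

\begin{definition}[Good polynomials]
A polynomial $q\in\Poly_d$ is \emph{good for $X$} if $0$ is a regular value of $q$ and, for every frame $b$ to which $q$ is tangent:
\begin{enumerate}[label=(G\arabic*)]
\item the Jacobian of the square system with respect to $b$ is invertible;
\item if $q$ does not change sign on $S_b$, then $|q(y)|\geq\varepsilon\min_i\|y-y_i\|^2$ on $S_b$ for some $\varepsilon>0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{P:good}
A generic $q\in\Poly_d$ is good for $X$. For a generic pair $(p,q)\in\Poly_{d_1}\times\Poly_d$, the value $0$ is regular for $p$, and $q$ is good for $Z(p)$.
\end{proposition}

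\begin{proof}
All the conditions are first-order, and frames exist only for $k\leq n$. So it suffices to show, for each $k$, that each condition fails on a set with empty interior. By Sard's theorem, $0$ is a regular value of $q-c$ for almost every constant $c$. This settles the first condition, for $p$ as well as for $q$.

For (G1), let $E_k\coloneqq\{(q,b)\mid b\in B_k,\ q\in L_b\}$. Equations \eqref{E:sphere} and \eqref{E:normal} do not involve $q$ and are independent in $b$, by Lemma~\ref{L:base}. Equations \eqref{E:tangent} are independent in $q$, by Lemma~\ref{L:cubic}. Thus the square system has independent differentials in $(q,b)$, and $E_k$ is a manifold of dimension $\dim\Poly_d$. Condition (G1) says exactly that $q$ is a regular value of the projection $E_k\to\Poly_d$. In particular it does not depend on the choices in Section~\ref{S:system}, and by Sard's theorem it holds for almost every $q$.

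For (G2), consider the closed semialgebraic cone
\[
K_b\coloneqq\{q\in L_b\mid q\geq0\text{ on }S_b\}.
\]
If $q$ is interior to $K_b$ in $L_b$, then $q-\delta h\in K_b$ for some $\delta>0$, with $h$ as in Lemma~\ref{L:cubic}. This gives the inequality in (G2) for both $q$ and $-q$. So if (G2) fails at $b$, then $q$ or $-q$ lies on the boundary of $K_b$ in $L_b$. This boundary has empty interior in $L_b$, so its dimension is less than $\dim L_b=\dim\Poly_d-n(k+1)$. Since $\dim B_k\leq n(k+1)$, the pairs $(q,b)$ at which (G2) fails form a set of dimension less than $\dim\Poly_d$. The same is then true of its projection to $\Poly_d$.

Finally, the pairs $(p,q)$ such that $0$ is regular for $p$ and $q$ is not good for $Z(p)$ form a semialgebraic set. Its fiber over each $p$ has positive codimension, so the set does too.
\end{proof}

It remains to prove the conclusions of Theorem~\ref{T:main} when $d=d_2$ and $q$ is good for $X$. We fix such a $q$ through Section~\ref{S:count}, and put $Y=Z(q)$.

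\subsection{Continuous selections}\label{S:selection}
Near a point of the smooth hypersurface $Y$ we have $\dd_Y=\max(\sigma,-\sigma)$, where the signed distance $\sigma$ is smooth by the tubular neighborhood theorem. This proves Theorem~\ref{T:main}(a) at points of $X\cap Y$.

Now let $x\notin Y$ be a critical point, let $b$ be a frame given by Lemma~\ref{L:frame}, and put $r\coloneqq f(x)$. The next result completes the proof of (a).

\begin{proposition}\label{P:selection}
The closest points of $x$ are exactly $y_0,\dots,y_k$. There are smooth maps $\eta_i$ from a neighborhood of $x$ in $\R^n$ to $Y$ such that $\eta_i(x)=y_i$, the vector $z-\eta_i(z)$ is normal to $Y$ at $\eta_i(z)$, and
\[
\dd_Y(z)=\min_i\|z-\eta_i(z)\|.
\]
\end{proposition}

\begin{proof}
The polynomial $q$ has no zero in the open ball bounded by $S_b$. Replacing $q$ by $-q$ if necessary, we may assume $q\geq0$ on $S_b$. By (G2),
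\begin{equation}\label{E:growth}
q(y)\geq\varepsilon\min_i\|y-y_i\|^2\qquad(y\in S_b).
\end{equation}
Hence $Y\cap S_b=\{y_0,\dots,y_k\}$, which is the first claim.

Write $\nabla q(y_i)=t_i(x-y_i)$, where $t_i\neq0$, and put $A_i\coloneqq D^2q(y_i)+t_i\Id$. A great circle of $S_b$ through $y_i$ with velocity $u\perp x-y_i$ has acceleration $\|u\|^2(x-y_i)/r^2$. The second derivative of $q$ along it is therefore $\langle A_iu,u\rangle$. By \eqref{E:growth}, $A_i$ is positive definite on $(x-y_i)^\perp$.

Consider the equations
\begin{equation}\label{E:foot}
q(y)=0,\qquad\nabla q(y)+t(y-z)=0
\end{equation}
in the unknowns $(y,t)$, with parameter $z$. At $(y,t,z)=(y_i,t_i,x)$, a vector $(u,\tau)$ in the kernel of their Jacobian satisfies $u\perp x-y_i$ and $A_iu=\tau(x-y_i)$. Then $\langle A_iu,u\rangle=0$, so $u=0$ and $\tau=0$. By the implicit function theorem, for $z$ near $x$ there is a unique solution near $(y_i,t_i)$, and it is smooth in $z$. Let $\eta_i(z)$ be its $y$-component.

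If $z$ is near $x$, any closest point $y$ of $z$ is near some $y_i$. It solves \eqref{E:foot} with $t=\langle\nabla q(y),z-y\rangle/\|z-y\|^2$, which is near $t_i$. So $y=\eta_i(z)$. As all the $\eta_i(z)$ lie in $Y$, the formula for $\dd_Y$ follows.
\end{proof}

\subsection{Nondegeneracy of critical points}\label{S:nondeg}
Keep $x$ and $b$ as above, and put $f_i(z)\coloneqq\|z-\eta_i(z)\|$ for $z\in X$ near $x$, so that $f=\min_if_i$. The differential of $\eta_i$ takes values tangent to $Y$, hence orthogonal to $z-\eta_i(z)$. Therefore
\begin{equation}\label{E:gradient}
f_i(z)\nabla f_i(z)=\pi_z(z-\eta_i(z)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(b)}]
By Lemma~\ref{L:frame} and Proposition~\ref{P:selection}, $x\in C_{k,*}(f)$ with $k\leq\dim X$. By \eqref{E:gradient}, the vectors $\nabla f_i(x)$ are affinely independent and $\sum\lambda_i\nabla f_i(x)=0$.

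Affine independence gives, for each $i$, a tangent direction in which $f_j-f_i$ has positive derivative for all $j\neq i$. So every index is effective. It also shows that the only linear relations among the $\nabla f_i(x)$ are the multiples of $(\lambda_0,\dots,\lambda_k)$. No $\lambda_i$ vanishes, so condition (i) of Definition~\ref{D:nondeg} holds.

For (ii), let $H\colon T_xX\to T_xX$ be the Hessian of $\sum\lambda_if_i$ at $x$, and suppose that $\xi\in V$ and $H\xi\perp V$. We must show that $\xi=0$. Since $V^\perp$ is spanned by the $\nabla f_i(x)$, there are numbers $\mu_i$ with
\[
H\xi+\sum_i\mu_i\nabla f_i(x)=0.
\]
Adding a multiple of $(\lambda_i)$ to $(\mu_i)$, we arrange that $\sum\mu_i=0$. Take a curve $x(s)$ in $X$ with $x(0)=x$ and $x'(0)=\xi$, and define a curve $b(s)$ through $b$ by
\[
y_i(s)\coloneqq\eta_i(x(s)),\qquad\lambda_i(s)\coloneqq\lambda_i+s\mu_i.
\]
Along it, \eqref{E:tangent} and $\sum\lambda_i(s)=1$ hold exactly. Since $\xi\in V$, we have $f_i(x(s))=r+O(s^2)$, so the rest of \eqref{E:sphere} holds up to $O(s^2)$. So does \eqref{E:normal}, because \eqref{E:gradient} gives
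\[
\pi_{x(s)}w(s)=r\sum_i(\lambda_i+s\mu_i)\nabla f_i(x(s))+O(s^2)=rs\Big(H\xi+\sum_i\mu_i\nabla f_i(x)\Big)+O(s^2)=O(s^2).
\]
Thus $b'(0)$ is in the kernel of the Jacobian of the square system. By (G1), $b'(0)=0$, and in particular $\xi=0$.
\end{proof}

\subsection{Finite number of critical points}\label{S:count}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(c)}]
Let $X=Z(p)$, where $0$ is a regular value of $p$, and take $m$ distinct points of $C_{k,*}(f)$. By Lemma~\ref{L:frame} and Proposition~\ref{P:selection}, each is the center of a $k$-frame to which $q$ is tangent. Permuting the indices gives $m\,(k+1)!$ distinct such frames.

Choose orthonormal coordinates in which the finitely many vectors $\nabla p(x)$ and $x-y_i$ from these frames all have nonzero first coordinate. Near these frames, $p(x)=0$ and $[\nabla p(x),w]=0$ are equations for $NX$ with independent differentials. So the square system can be taken to be the same polynomial system at all of them:
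\[
\begin{array}{lcc}
\text{equation}&\text{number}&\text{degree at most}\\ \hline
\|x-y_i\|^2=\|x-y_0\|^2&k&2\\
\sum\lambda_i=1&1&1\\
p(x)=0&1&d_1\\
{[\nabla p(x),\sum\lambda_i(x-y_i)]=0}&n-1&d_1+1\\
q(y_i)=0,\quad[x-y_i,\nabla q(y_i)]=0&n(k+1)&d_2
\end{array}
\]
By (G1) and B\'ezout's inequality, $m\,(k+1)!\leq2^kd_1(d_1+1)^{n-1}d_2^{n(k+1)}$. This proves (c) and completes the proof of Theorem~\ref{T:main}.
\end{proof}

\begin{remark}
For $X=\R^n$, condition \eqref{E:normal} consists of the $n$ quadratic equations $w=0$. The same count gives $\#C_{k,*}(\dd_Y)\leq2^{n+k}d_2^{n(k+1)}/(k+1)!$.
\end{remark}

\subsection{Closest points of arbitrary points}
The proof of Theorem~\ref{T:main} did not need the algebraic analogue of Yomdin's theorem \cite[Theorem 1.4.1]{GLRS}, which also concerns noncritical points. We include it for completeness. The argument is that of \cite{Yomdin,GLRS}, with the interpolation made explicit.

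\begin{proposition}
For $d\geq2$ and generic $q\in\Poly_d$, the closest points in $Z(q)$ of any $x\in\R^n$ are affinely independent. In particular there are at most $n+1$ of them.
\end{proposition}

\begin{proof}
For $1\leq k\leq n+1$, let $M_k$ consist of the tuples $(x,y_0,\dots,y_k)$ in which the $y_i$ are distinct and equidistant from $x$, and $y_0,\dots,y_{k-1}$ are affinely independent. It is an open subset of $\R^n\times(0,\infty)\times(S^{n-1})^{k+1}$. Take affine functions $\ell_0,\dots,\ell_{k-1}$ for $y_0,\dots,y_{k-1}$ as in Lemma~\ref{L:cubic}. They sum to $1$, so some $\ell_j(y_k)$ is nonzero. The quadric $\ell_j(y)\langle y-y_j,y_k-y_j\rangle$ then vanishes at $y_0,\dots,y_{k-1}$ but not at $y_k$. Hence quadrics take arbitrary values at $y_0,\dots,y_k$, and the equations $q(y_i)=0$ define a submanifold of $\Poly_d\times M_k$. Apply Sard's theorem to its projection to $\Poly_d$. For generic $q$ and each $k$, we find that $0$ is a regular value of the map $\Phi\coloneqq(q(y_i))_i\colon M_k\to\R^{k+1}$. We may also assume that $0$ is a regular value of $q$.

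Consider a tuple in $M_k$ in which the $y_i$ are closest points of $x$, so that $\nabla q(y_i)=t_i(x-y_i)$. For a tangent vector to $M_k$, the number $c=\langle x-y_i,\dot x-\dot y_i\rangle$ is independent of $i$, and the differential of $\Phi$ has components $t_i(\langle x-y_i,\dot x\rangle-c)$. As this differential is onto, affine functions take arbitrary values at $y_0,\dots,y_k$. So these points are affinely independent. By induction on $k$, any $k+1\leq n+2$ distinct closest points are affinely independent, and the claim follows.
\end{proof}

\end{document}
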